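\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\defn#1{\textbf{\textit{\boldmath #1}}}
\newcommand\manifold[1]{\mathcal{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title{Every Polygon Folds into at Most a Constant Number of Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of different boxes that can be folded from one polygon is bounded by an absolute constant.
Polygons folding into two, three, four, and five boxes have been found between 1999 and 2026, and it was open whether this sequence continues forever.
It does not, even if the boxes may have real side lengths and the creases may run in any direction.
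The result generalizes to all convex polyhedra: a polygon, no matter how many corners it has, admits only $2^{O(n \log n)}$ foldings into convex polyhedra with at most $n$ vertices, once we fix the (at most four) points where an edge of the polygon is folded onto itself.
For two pieces of paper the bound fails: two copies of a suitable $10$-gon can be glued into as many different boxes as desired.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Take a polygon $U$ cut out of paper, and glue its boundary to itself so that the paper becomes the surface of a convex polyhedron~$\manifold P$.
We call this gluing a \defn{folding} of $U$ into $\manifold P$, and we call $U$ an \defn{unfolding} of~$\manifold P$.
One polygon can have many foldings, and they can produce different polyhedra.
This happens even if $\manifold P$ is required to be a \defn{box}, that is, the surface of an $a \times b \times c$ rectangular cuboid with $a,b,c>0$.
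For example, there is a polygon that folds into both the $1 \times 1 \times 5$ box and the $1 \times 2 \times 3$ box.

How many boxes can share an unfolding?
They must have the same surface area, but there are arbitrarily large families of integer boxes with equal area, and the polygon may be as intricate as we like.
Is there, for every $k$, a polygon that folds into $k$ pairwise noncongruent boxes?
Demaine, Shirakawa, Silverstein, Silverstein, Tardibuono, and Uehara \cite{FiveBoxes}, who recently reached $k=5$, single out this question as a major open problem.

In this paper, we show that the answer is no.
The reason has little to do with right angles.
What matters is that a box has a bounded number of vertices, and that a folding into a box has no \defn{fold point}: a point in the interior of an edge of $U$ where that edge is folded onto itself, creating a vertex of total angle~$\pi$.
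Our results are the following:
\begin{enumerate}
\item \textbf{Boxes:}
  Every polygon has fewer than $10^{67}$ foldings into boxes.
  The polygon need not be a polyomino, the side lengths need not be integers, and the creases need not follow a grid.
\item \textbf{Convex polyhedra:}
  Every polygon has $2^{O(n \log n)}$ foldings into convex polyhedra with at most $n$ vertices and with a prescribed set of fold points.
  The bound is independent of the polygon, and it is optimal up to the factor $\log n$ in the exponent.
\item \textbf{Two pieces:}
  For every $k$, there are $k$ noncongruent integer boxes with a common dissection into two congruent polygons.
  Thus the first result is special to a single piece of paper.
\end{enumerate}

Earlier work on the box question consists of constructions.
Biedl, Chan, Demaine, Demaine, Lubiw, Munro, and Shallit found polygons folding into two boxes in 1999 (see \cite[Chapter~25]{GFA}), and Mitani and Uehara \cite{TwoBoxes} found infinitely many.
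Shirakawa and Uehara \cite{ThreeBoxes} reached three boxes.
Computer searches then produced smaller examples, with diagonal creases \cite{Area30} and without them \cite{Area106}, as well as a polygon that folds into one box in five ways \cite{TadakiAmano}; see also \cite{SAT}.
The current record is a polyomino of area $358$ that folds into five different boxes \cite{FiveBoxes}.
There was some reason to expect no limit at all: Abel, Demaine, Demaine, Matsui, Rote, and Uehara \cite{ZeroVolume} showed that a long strip can fold into arbitrarily many ``boxes'' of volume zero.
For upper bounds, the closest result that we know is by Demaine, Demaine, Lubiw, and O'Rourke \cite[Theorem~4]{Enumerating}: a polygon with $v$ corners has $O(v^{2\lambda-2})$ combinatorial types of folding in which the boundary is glued into a tree with $\lambda$ leaves.
For boxes this gives $O(v^{14})$, which grows with the polygon.

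Our approach resembles an idea that Chung, Demaine, Diomidova, Kamata, Lynch, Uehara, and Zhang \cite{Refolding} used to connect any two polyhedral manifolds of equal area by two refolding steps.
They superimpose all the desired gluings on one boundary and keep just a \defn{sliver} of each glued pair of edges, because a portion of any positive length serves as well as the whole.
We use slivers to count gluings instead of building them.
For a convex polyhedron, a sliver determines the entire seam containing it, so we only need a short list of slivers such that every folding uses one of them.
The list comes from the places where superimposed gluings conflict.
In \cite{Refolding}, two gluings that claim the same segment each receive half of it.
In a common unfolding they must both fit along all of it, and many such conflicts force the boundary to be periodic.

To analyze periodic boundaries we borrow standard tools from combinatorics on words: a weak form of the Fine--Wilf theorem \cite{FineWilf}, maximal repetitions or ``runs'' \cite{Runs}, and the principle that crowded occurrences of a pattern force a short period.
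We prove the versions that we need.
The possibility of a bound independent of the polygon was suggested by an analogy with Sela's uniform bounds on families of solutions to equations in free groups \cite{Sela} (see also \cite{BestvinaFeighn}), although we use none of that theory.

We first fix the model (Section~\ref{sec:model}), then prove the upper bounds (Section~\ref{sec:one-piece}), and finally give the two-piece construction (Section~\ref{sec:two-pieces}).

\section{Folding Model}
\label{sec:model}

Let $U$ be a simple polygon, and let $\alpha(x) \in (0,2\pi)$ denote its interior angle at $x \in \partial U$, so that $\alpha(x)=\pi$ at all but finitely many points.%
\footnote{The proofs use only that $U$ is a flat disk with such a boundary, so $U$ may touch or overlap itself in the plane.
  Slits give nothing new: the tip of a slit has angle $2\pi$, so every folding closes the slit, and we may close it in advance.}
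A \defn{convex polyhedron} is the surface of a convex polytope in $\R^3$, or a doubly covered convex polygon.
Its \defn{vertices} are the points of total angle less than $2\pi$; all other points have total angle exactly~$2\pi$.

Formally, a folding of $U$ into $\manifold P$ is a continuous map $f \colon U \to \manifold P$ such that $T=f(\partial U)$ is a tree made of finitely many geodesic segments and containing all vertices, and $f$ maps the interior of $U$ bijectively and locally isometrically onto $\manifold P \setminus T$.
Two foldings count as the same if they identify the same pairs of boundary points.
In that case the two polyhedra are isometric, and hence congruent by Alexandrov's uniqueness theorem \cite{Alexandrov}.
A fold point is a point $x \in \partial U$ with $\alpha(x)=\pi$ that is identified with no other point.
It becomes a vertex of curvature $\pi$, and the total curvature is $4\pi$, so a folding has at most four fold points.

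A \defn{node} is a point of $T$ that is a vertex of $\manifold P$ or has degree other than $2$ in~$T$.
The nodes divide $T$ into open paths, which we call \defn{seams}.
A seam can have any number of bends.
We use two standard facts (see \cite{Enumerating} or \cite[Lemma~3.4]{AlmostAll}):
\begin{enumerate}
\item[(G1)] A point of degree $k$ in $T$ has exactly $k$ preimages on $\partial U$, and their angles sum to its total angle.
\item[(G2)] The preimages of the nodes divide $\partial U$ into open arcs.
  Each seam is the image of exactly two arcs, which traverse it at unit speed in opposite directions.
  Walking around $\partial U$ traces a tour of the tree $T$, so the arcs of two different seams never alternate around~$\partial U$.
\end{enumerate}

\section{Foldings of One Polygon}
\label{sec:one-piece}

This section is devoted to our main theorem.
Write $\beta(m) = 256^m \, (m!)^3$.

\begin{theorem} \label{thm:main}
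  Let $U$ be a polygon, let $\Phi \subset \partial U$ be a finite set, and let $n \ge 3$.
  At most $\beta(2n-2) = 2^{O(n \log n)}$ foldings of $U$ into convex polyhedra with at most $n$ vertices have $\Phi$ as their set of fold points.
\end{theorem}

A box has eight vertices, each of total angle $3\pi/2$, so every folding into a box has $\Phi=\emptyset$.
Because $\beta(14) < 3.5 \cdot 10^{66}$, we obtain the answer to the box question:

\begin{corollary} \label{cor:boxes}
  Every polygon has fewer than $10^{67}$ foldings into boxes.
  In particular, no $10^{67}$ pairwise noncongruent boxes have a common unfolding.
\end{corollary}

The fold points have to be prescribed in Theorem~\ref{thm:main}, because a rectangle folds into a continuum of tetrahedra \cite{Enumerating}.
Exponential growth in $n$ is also unavoidable: the star polygons in the proof of \cite[Theorem~3]{Enumerating} have $2^{\Omega(n)}$ foldings with a common pair of fold points.

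The proof first translates foldings into pairings of a labeled interval (Section~\ref{sec:words}).
We then use the periodic parts of this interval to mark landmarks on it (Sections~\ref{sec:runs} and~\ref{sec:landmarks}).
Whether the landmarks are many or few, they yield $O(n^3)$ candidates for one seam of the folding (Section~\ref{sec:one-seam}).
Removing that seam and repeating gives the bound (Section~\ref{sec:counting}).

\subsection{Words and Slivers}
\label{sec:words}

A \defn{word} is a bounded open interval $X \subset \R$, possibly empty, with a labeling $\tau \colon X \to \R$ that is zero except at finitely many points, called \defn{corners}.
A \defn{reflection} is a map $\rho(x)=c-x$ of~$\R$.
The set of points whose labels \defn{cancel} under $\rho$ is
\[
  A_\rho = \{x \in X : \rho x \in X \text{ and } \tau(x)+\tau(\rho x)=0\}.
\]
This set is an open interval minus finitely many points, and $\rho A_\rho=A_\rho$.
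A \defn{match} is a pair $\{I,\rho I\}$ of two \emph{distinct} connected components of $A_\rho$, for some~$\rho$.
We call $I$ and $\rho I$ its \defn{arcs}, and the distance between them its \defn{gap}.
A \defn{pairing} of $X$ is a finite set of matches such that
\begin{enumerate}
\item their arcs are pairwise disjoint and cover all but finitely many points of $X$; and
\item no two matches $\{I,I'\}$ and $\{J,J'\}$ have their arcs in the order $I,J,I',J'$.
\end{enumerate}
By the second condition, an arc lying between the two arcs of a match belongs to a match with a smaller gap.

Because arcs are whole components of $A_\rho$, matches obey the \defn{sliver principle}: a match is determined by its reflection together with any nonempty part of one of its arcs.
The next lemma says that seams are matches.
It is the only step of the count that uses geometry.

\begin{lemma} \label{lem:translate}
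  There is a word $X$, depending only on $U$ and $\Phi$, such that the foldings in Theorem~\ref{thm:main} give distinct pairings of $X$, each with at most $2n-2$ matches.
\end{lemma}

\begin{proof}
  Parameterize $\partial U$ by arc length as $\R/L\Z$.
  Set $\tau(x)=2\pi$ for $x \in \Phi$, and $\tau(x)=\pi-\alpha(x) \in (-\pi,\pi)$ otherwise.
  Let $X=(0,L)$ with this labeling.

  Fix one of the foldings.
  Every angle of $U$ is less than $2\pi$, so by (G1) every leaf of $T$ is a vertex.
  Thus $T$ has at most $n$ leaves, and at most $n-2$ points of degree at least~$3$.
  It therefore has at most $2n-2$ nodes and at most $2n-3$ seams.

  By (G2), the two arcs $I,I'$ of a seam are glued by a reflection $\rho$ of $\R/L\Z$.
  For $x \in I$, neither $x$ nor $\rho x$ is a fold point, and $\alpha(x)+\alpha(\rho x)=2\pi$, so $\tau(x)+\tau(\rho x)=0$.
  We claim that $\tau(x)+\tau(\rho x) \ne 0$ when $x$ is an endpoint of~$I$.
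  If $x$ or $\rho x$ is in $\Phi$, then the sum is positive.
  Otherwise there are two cases.
  \begin{itemize}
  \item If $\rho x \ne x$, then $x$ and $\rho x$ are two preimages of a node that is a vertex or has a third preimage.
    By (G1), $\alpha(x)+\alpha(\rho x)<2\pi$, so the sum is positive.
  \item If $\rho x = x$, then the two boundary segments at $x$ are glued to each other, so $f(x)$ is a leaf.
    Because $x$ is not a fold point, $\alpha(x) \ne \pi$, so the sum $2\tau(x)$ is nonzero.
  \end{itemize}

  If $f(0)$ lies on a seam, split that seam in two at~$f(0)$.
  We now have at most $2n-2$ pairs of subintervals of $X$, each pair exchanged by a reflection $\rho$ of~$\R$.
  Each of these intervals lies in~$A_\rho$.
  Each of its endpoints $x$ lies outside $A_\rho$, either by the claim or because one of $x,\rho x$ is an end of~$X$.
  Hence the pairs are matches, and by (G2) they form a pairing.
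  We recover the folding by gluing the closures of the two arcs of each match, so distinct foldings give distinct pairings.
\end{proof}

\subsection{Periods and Runs}
\label{sec:runs}

Fix a word $X$, and write $|J|$ for the length of an interval~$J$.
An open interval $J \subseteq X$ has \defn{period} $t>0$ if $\tau(x)=\tau(x+t)$ whenever $x$ and $x+t$ both lie in~$J$.
If $J \subseteq A_\rho$, then $J$ and $\rho J$ have the same periods.

\begin{lemma} \label{lem:periods}
  Let $J,J' \subseteq X$ be open intervals.
  \begin{enumerate}
  \item[(a)] If $J$ has period $t$, and $J' \subseteq J$ has period $s$ and length greater than $s+t$, then $J$ has period~$s$.
  \item[(b)] If $J$ and $J'$ have period $d$ and $|J \cap J'|>d$, then $J \cup J'$ has period~$d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Suppose $x,x+s \in J$.
  The points $y$ with $y,y+s \in J'$ form an interval longer than $t$, so one such $y$ differs from $x$ by a multiple of~$t$.
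  Then $\tau(x)=\tau(y)=\tau(y+s)=\tau(x+s)$.

  (b) A point of $J \setminus J'$ and a point of $J' \setminus J$ are separated by $J \cap J'$, so they are more than $d$ apart.
  Thus two points of $J \cup J'$ at distance $d$ lie both in $J$ or both in~$J'$.
\end{proof}

A \defn{$d$-stretch} is an open interval in $X$ that has least period $d$ and length greater than~$2d$.
It contains a corner, as otherwise every $t>0$ would be a period.
A \defn{$d$-run} is a $d$-stretch that is maximal under inclusion.
An interval of period $d$ that contains a $d$-stretch is again a $d$-stretch, so no interval of period $d$ strictly contains a $d$-run.
A reflection $\rho$ \defn{aligns} a $d$-run $R$ with a $d$-run $R'$ if there is a $d$-stretch $S \subseteq A_\rho$ with $S \subseteq R$ and $\rho S \subseteq R'$.

\begin{lemma} \label{lem:runs}
  For every $d>0$, the following hold.
  \begin{enumerate}
  \item[(a)] Every open subinterval of a $d$-stretch that is longer than $2d$ is a $d$-stretch.
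  \item[(b)] Every $d$-stretch lies in a unique $d$-run.
    Two distinct $d$-runs overlap in length at most $d$, and no point lies in the closures of three $d$-runs.
  \item[(c)] If $\rho$ aligns $R$ with $R'$, then $R \cap \rho R' \subseteq A_\rho$.
  \item[(d)] If $x \mapsto c-x$ and $x \mapsto c+t-x$ both align $R$ with $R'$, where $t>0$, then $t \ge d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) A period $s<d$ of the subinterval would be a period of the whole stretch, by Lemma~\ref{lem:periods}(a).

  (b) By Lemma~\ref{lem:periods}(b), the union of all $d$-stretches containing a given one has period $d$, so it is the unique $d$-run containing that stretch.
  By the same lemma, two $d$-runs that overlap in length more than $d$ coincide.
  No $d$-run contains another, so if the closures of three had a common point, then the middle one would be covered by the closures of the other two.
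  Its length would then be at most $2d$, a contradiction.

  (c) Let $\rho(x)=c-x$, and let $g,g' \colon \R \to \R$ be the $d$-periodic extensions of the labelings of $R$ and~$R'$.
  The function $g(x)+g'(c-x)$ is $d$-periodic and vanishes on an interval longer than $d$, so it vanishes everywhere.
  On $R \cap \rho R'$ it equals $\tau(x)+\tau(\rho x)$.

  (d) By the proof of (c) applied to both reflections, $g(x+t)=-g'(c-x)=g(x)$ for all~$x$.
  So $t$ is a period of~$R$.
\end{proof}

\subsection{Landmarks}
\label{sec:landmarks}

Fix also an integer $m \ge 1$, which will bound the number of matches.
Call an open interval $J \subseteq X$ \defn{repetitive} if it contains a corner and has a period $t$ with $|J|>4mt$.
If $x \in J$ is a corner, then $x-t$ or $x+t$ lies in $J$ and is a corner too.
So every such $t$ belongs to the finite set of distances between corners of~$X$.
Consequently every repetitive interval has a least period, and only finitely many least periods occur.

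We define the \defn{landmarks} of $X$ in one of two ways:
\begin{enumerate}
\item \textbf{Aperiodic case:}
  If no interval is repetitive, then the landmarks are the corners of $X$, viewed as one-point intervals.
\item \textbf{Periodic case:}
  Otherwise, let $d$ be the \emph{largest} number that is the least period of a repetitive interval.
  The landmarks are the closures of all $d$-runs, whether or not those runs are repetitive.
\end{enumerate}
In both cases the landmarks are compact intervals, each containing a corner.
None contains another, so their left endpoints and their right endpoints are distinct and appear in the same order.
By Lemma~\ref{lem:runs}(b), each point lies in at most two landmarks, and there are finitely many landmarks.
Each end of $X$ lies in at most one.

\begin{lemma} \label{lem:landmarks}
  Let $K$ be a landmark.
  \begin{enumerate}
  \item[(a)] If $K \subset A_\rho$, then $\rho K$ is a landmark.
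  \item[(b)] No repetitive interval contains~$K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both parts are immediate in the aperiodic case, so let $K$ be the closure of a $d$-run~$R$.

  (a) Choose an open interval $J$ with $K \subset J \subseteq A_\rho$.
  The interval $\rho R$ is a $d$-stretch; let $R'$ be the $d$-run containing it.
  If $R' \ne \rho R$, then $R' \cap \rho J$ strictly contains $\rho R$, because $\rho J$ extends beyond both ends of~$\rho R$.
  Reflecting back gives an interval of period $d$ that strictly contains $R$, which is impossible.

  (b) Suppose a repetitive interval $J$ contains~$K$.
  Its least period $t$ is at most $d$, by the choice of~$d$.
  Thus $|R|>2d \ge d+t$, and Lemma~\ref{lem:periods}(a) shows that $J$ has period~$d$.
  But $J$ strictly contains $R$, which is again impossible.
\end{proof}

\subsection{Finding One Seam}
\label{sec:one-seam}

A \defn{shortlist} for $X$ and $m$ is a set of matches that includes at least one match from every pairing of $X$ with at most $m$ matches.
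We construct a shortlist whose size depends only on~$m$.
When there are many landmarks, we use groups of landmarks as slivers.

\begin{lemma} \label{lem:many}
  If $X$ has more than $4m$ landmarks, then it has a shortlist of size at most $256m^3$.
\end{lemma}

\begin{proof}
  Let $z>4m$ be the number of landmarks, and set
  \[
    q=\left\lceil \frac{z-4m}{2m} \right\rceil \ge 1,
    \qquad
    b=\left\lceil \frac q2 \right\rceil \ge 1.
  \]
  Then $2b-1 \le q \le 2b$, and $z \le 2m(q+2) \le 8mb$.
  Starting from the left, split the landmarks into groups of $b$ consecutive ones, ignoring a remainder of fewer than~$b$.
  Call the convex hull of a group a \defn{block}.
  There are at most $8m$ blocks, and they do not depend on any pairing.

  First we show that every pairing with at most $m$ matches has an arc containing a block.
  The pairing has at most $2m$ arcs, so it leaves at most $2m-1$ points of $X$ uncovered.
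  A landmark that is contained in no arc must contain one of these points or an end of~$X$.
  There are at most $2(2m-1)+2=4m$ such landmarks.
  Hence some arc contains at least $q \ge 2b-1$ landmarks.
  They are consecutive, so they include a whole group.

  Next we show that, for each block $B$, at most $32m^2$ reflections $\rho$ satisfy $B \subset A_\rho$.
  Suppose that $32m^2+1$ reflections do, and choose an open interval $J \supset B$ contained in all of their sets~$A_\rho$.
  By Lemma~\ref{lem:landmarks}(a), each of the intervals $\rho J$ contains at least $b$ landmarks.
  Because $(32m^2+1)\,b > 4mz$, some landmark lies in at least $4m+1$ of these intervals.
  They are distinct open intervals of length $|J|$ with a common point, so their left endpoints span a distance less than~$|J|$.
  Therefore two of the reflections are $x \mapsto c-x$ and $x \mapsto c+t-x$ with $0<t<|J|/(4m)$.
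  Whenever $x,x+t \in J$, applying the first reflection to $x$ and the second to $x+t$ gives
  \[
    \tau(x) = -\tau(c-x) = \tau(x+t).
  \]
  So $J$ has period $t$, and $|J|>4mt$.
  As $J$ contains a landmark, and hence a corner, it is repetitive.
  This contradicts Lemma~\ref{lem:landmarks}(b).

  By the sliver principle, for each block $B$ and reflection $\rho$, at most one match with reflection $\rho$ has an arc containing~$B$.
  These matches form a shortlist of size at most $8m \cdot 32m^2$.
\end{proof}

When there are few landmarks, a single run can be enormously long, and two runs can be aligned in a huge number of ways by sliding one along the other.
The remedy is to look at an innermost match, which cannot slide far.

\begin{lemma} \label{lem:few}
  If $X$ is nonempty and has at most $4m$ landmarks, then it has a shortlist of size at most $128m^3$.
\end{lemma}

\begin{proof}
  Take any pairing with at most $m$ matches.

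  In the aperiodic case, choose a match of the pairing with the smallest gap.
  No arc lies between its two arcs, so they share an endpoint $x \in X$, which is the fixed point of its reflection~$\rho$.
  Because $x \notin A_\rho$, we have $2\tau(x) \ne 0$, so $x$ is a corner.
  This corner determines $\rho$ and the match.
  We obtain a shortlist of size at most~$4m$.

  In the periodic case, call a match \defn{long} if one of its arcs contains a $d$-stretch; then both of its arcs do.
  Some repetitive interval has least period $d$, and it is a $d$-stretch of length greater than~$4md$.
  One of the at most $2m$ arcs meets it in length greater than $2d$, so by Lemma~\ref{lem:runs}(a) the pairing has a long match.
  Choose a long match of the pairing with the smallest gap.
  Write its arcs as $I=(a,e)$ and $I'=(e',a')$ with $e \le e'$, so that its reflection is $\rho(x)=c-x$ with $c=e+e'$; see Figure~\ref{fig:innermost}.
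  At most $2m-2$ arcs lie between $e$ and $e'$, and none of them belongs to a long match.
  By Lemma~\ref{lem:runs}(a) again,
  \begin{equation} \label{eq:slack}
    \text{every $d$-run meets $[e,e']$ in length at most $(2m-2) \cdot 2d$.}
  \end{equation}

  Choose a $d$-stretch $S \subseteq I$, and let $R$ and $R'$ be the $d$-runs containing $S$ and~$\rho S$.
  Then $\rho$ aligns $R$ with~$R'$.
  By Lemma~\ref{lem:runs}(c), the interval $Q=R \cap \rho R'$ lies in~$A_\rho$.
  It contains $S$, and $I$ is a component of $A_\rho$, so $Q \subseteq I$.
  It follows that $R \ne R'$, since otherwise $Q=\rho Q$ would lie in both $I$ and~$I'$.

  Let $r$ be the right endpoint of $R$, and let $r'$ be the left endpoint of~$R'$.
  We claim that
  \begin{equation} \label{eq:near}
    |r+r'-c| \le (4m-3)\,d.
  \end{equation}
  Reversing the word exchanges the roles of $I,R$ and $I',R'$ and changes the sign of $r+r'-c$.
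  So we may assume that $r+r'>c$, that is, $r>\rho r'$.
  Then $\rho r'$ is the right endpoint of $Q$, so $\rho r' \le e$.
  If $\rho r'<e$, then the $d$-stretch $R \cap I$ extends to the right of~$\rho r'$.
  Its reflection is then a $d$-stretch that contains $\rho S$ and extends to the left of $r'$, whereas every $d$-stretch containing $\rho S$ lies in~$R'$.
  Hence $\rho r'=e$, which means that $r'=e'$ and $r+r'-c=r-e$.
  The interval $(e,r)$ lies in~$R$.
  Its part to the left of $e'$ has length at most $(4m-4)\,d$, by~\eqref{eq:slack}.
  Its part to the right of $e'$ has length at most $d$, because $R'$ starts at $e'$, is longer than $2d$, and overlaps $R$ in length at most~$d$.
  This proves~\eqref{eq:near}.

  There are at most $(4m)^2$ choices for $(R,R')$.
  For each, \eqref{eq:near} and Lemma~\ref{lem:runs}(d) leave fewer than $8m$ choices for~$c$.
  These data determine $\rho$ and the sliver $Q$, and hence the match.
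  We obtain a shortlist of size at most $16m^2 \cdot 8m$.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[x=1.1cm,y=0.9cm]
    \draw[gray] (-0.5,0) -- (11.5,0);
    \draw[line width=2pt] (0,0) -- (4,0) (7,0) -- (11,0);
    \foreach \x in {0,4,4.6,5.2,6.1,7,11} \draw (\x,-0.12) -- (\x,0.12);
    \node[above] at (0,0.1) {$a$};
    \node[above] at (3.9,0.1) {$e$};
    \node[above] at (7.15,0.1) {$e'$};
    \node[above] at (11,0.1) {$a'$};
    \node[above] at (1.4,0.05) {$I$};
    \node[above] at (9.6,0.05) {$I'$};
    \draw[<->] (2,0.15) to[bend left=40] node[above] {$\rho$} (9,0.15);
    \draw (4.3,0.05) to[bend left=80] (4.9,0.05);
    \draw (5.65,0.05) to[bend left=80] (6.55,0.05);
    \draw[line width=2pt,red!70!black] (1,-0.55) -- node[below] {$R$} (5,-0.55) node[below] {$r$};
    \draw[line width=2pt,blue!70!black] (7,-0.55) node[below] {$r'$} -- node[below] {$R'$} (10,-0.55);
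  \end{tikzpicture}
  \caption{An innermost long match. A run can continue only $O(m)$ periods into the gap, so $\rho$ nearly sends the end $r$ of $R$ to the start $r'$ of~$R'$.}
  \label{fig:innermost}
\end{figure}

\subsection{Counting All Seams}
\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:translate}, it is enough to prove that every word $X$ has at most $\beta(m)$ pairings with at most $m$ matches.
  We use induction on~$m$.
  If $m=0$ or $X$ is empty, then the only possible pairing is the empty one.
  Otherwise, Lemmas~\ref{lem:many} and~\ref{lem:few} give a shortlist of size at most $256m^3$.
  Because $\beta(m)=256m^3 \, \beta(m-1)$, it remains to show that each match $M$ belongs to at most $\beta(m-1)$ of the pairings.

  Delete from $X$ the closures of the two arcs of~$M$.
  At most three open intervals remain.
  Translate them, in order and with their labels, so that they abut, and give each new junction point a label larger than $\max_X |\tau|$.
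  Such a label cancels with no label, including its own.
  The result is a word $X'$ that depends only on $X$ and~$M$.

  Take a pairing of $X$ that contains $M$, and consider any other match in it.
  Each of its arcs lies in one of the remaining intervals, so the two arcs become disjoint intervals of $X'$ that are exchanged by a reflection $\rho'$ and whose labels still cancel.
  Let $x$ be an endpoint of one of them.
  If $x$ or $\rho' x$ is a junction or an end of $X'$, then $x \notin A_{\rho'}$.
  Otherwise $x$ and $\rho' x$ carry their original labels, which did not cancel in $X$, and again $x \notin A_{\rho'}$.
  So the two intervals form a match of~$X'$.
  The order of the arcs is unchanged, so these matches form a pairing of $X'$ with at most $m-1$ matches.
  This pairing determines the original one, and the induction hypothesis for $X'$ completes the proof.
\end{proof}

\section{Foldings of Two Polygons}
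\label{sec:two-pieces}

We turn to \defn{two-piece common dissections}, that is, pairs of polygons that together can be glued into each of several given surfaces.
Two pieces can be shifted against each other before gluing, and this freedom is enough to defeat any bound like Corollary~\ref{cor:boxes}.

\begin{theorem} \label{thm:two-pieces}
  For every $k$, there are a simple $10$-gon $H$ and $k$ pairwise noncongruent integer boxes, each of which can be cut into two pieces that unfold to~$H$.
\end{theorem}

We combine two known constructions.
The first wraps a strip diagonally around a doubly covered rectangle \cite{ZeroVolume,FiveBoxes}.
The second turns a doubly covered rectangle into a box by removing its corners, which leaves notches in the strip \cite{FiveBoxes}.
Our only addition is to split the strip lengthwise, so that the notches on its two sides can be positioned independently.

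\begin{proof}
  Let $N$ be a product of $k$ distinct primes.
  Let $H$ be the $8\sqrt2\,N \times \sqrt2$ rectangle with two notches, as in Figure~\ref{fig:notched}.
  Each notch is an isosceles right triangle with legs of length $1$, and the two hypotenuses lie on the same long side, centered at one quarter and three quarters of its length.
  There are $2^{k-1} \ge k$ factorizations $N=pq$ with $p \le q$.
  In each of them $p$ and $q$ are coprime, and the boxes $1 \times (4p-1) \times (4q-1)$ are pairwise noncongruent.
  We show that each such box can be cut into two copies of~$H$.

  Let $\manifold D$ be the doubly covered $4p \times 4q$ rectangle, and remove a $\frac12 \times \frac12$ square from each corner of each layer.
  Each layer then folds into a $(4p-1) \times (4q-1)$ tray of depth~$\frac12$.
  The two trays are joined along their rims, so together they form the desired box.
  It therefore suffices to cut the trimmed $\manifold D$ into two copies of~$H$.

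  Write $\manifold D=\R^2/\Gamma$, where $\Gamma$ consists of the half-turns about the points of $\Lambda=4p\Z \times 4q\Z$ and the translations by~$2\Lambda$.
  Trimming removes the axis-parallel unit square centered at each point of~$\Lambda$.
  Let $u(x,y)=x-y$.
  Coprimality gives $u(\Lambda)=4\Z$, so $\Gamma$ acts on the coordinate $u$ by exactly the maps $u \mapsto \pm u+8j$ with $j \in \Z$.
  Hence $\Gamma$ permutes the strips $4j \le u \le 4j+4$ transitively, and the stabilizer of the strip $\Sigma=\{0 \le u \le 4\}$ is generated by the translation by $(8N,8N)$.
  Thus cutting $\manifold D$ along the image of $\partial\Sigma$ gives a cylinder of circumference $8\sqrt2\,N$ and width~$2\sqrt2$.

  On each boundary line of $\Sigma$, consecutive points of $\Lambda$ differ by $(4N,4N)$.
  So trimming removes two diametrically opposite notches from each rim of the cylinder.
  Each notch is half of a unit square, cut along a diagonal, and lies in $u \le 1$ or in $u \ge 3$.
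  Cut the cylinder along its middle circle $u=2$, and then cut each of the two bands straight across, midway between its notches.
  Both pieces unfold to~$H$.
\end{proof}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=0.8]
    \filldraw[fill=gray!20]
      (0,0) -- (3.5,0) -- (4,0.5) -- (4.5,0) -- (11.5,0) -- (12,0.5) -- (12.5,0) -- (16,0) -- (16,1) -- (0,1) -- cycle;
    \node at (8,0.5) {$H$};
    \node[above] at (8,1) {$8\sqrt2\,N$};
    \node[right] at (16,0.5) {$\sqrt2$};
  \end{tikzpicture}
  \caption{Two copies of $H$ make the $1 \times (4p-1) \times (4q-1)$ box whenever $N=pq$ with $p,q$ coprime.}
  \label{fig:notched}
\end{figure}

\section{Conclusion}

We have shown that a constant bounds the number of boxes with a common unfolding, and that no constant bounds the number with a two-piece common dissection.
More generally, once the fold points are fixed, the number of ways to fold a polygon into convex polyhedra is controlled by the number of vertices of the polyhedra, however complicated the polygon is.

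Several questions are left unanswered:
\begin{itemize}
\item What is the largest number of noncongruent boxes with a common unfolding?
  It is at least $5$ \cite{FiveBoxes} and less than $10^{67}$, and we expect it to be far closer to the lower bound.
\item Can the bound of Theorem~\ref{thm:main} be lowered to $2^{O(n)}$, matching the examples of \cite{Enumerating}?
\item Does Corollary~\ref{cor:boxes} extend from polygons to regions bounded by arbitrary Jordan curves?
\end{itemize}

\end{document}
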